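\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Microcanonical entropy: consistency in particle number singles out the inverse-square gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The view of entropy as an adiabatic invariant leads to a consistency relation between derivatives of the entropy and microcanonical averages. The Boltzmann and Gibbs entropies are both known to violate this relation when the variable is the particle number $N$. We ask whether \emph{any} function can satisfy it for both volume and particle number. We consider classical particles in one, two or three dimensions, with a pair potential that is bounded below and vanishes at infinity. For each fixed $N\ge5$ we prove that such a function exists in the dilute region if and only if the potential is $g/r^2$ with $g\ge0$. Even then its temperature is not the kinetic temperature. In the thermodynamic limit of stable, tempered interactions, the only interacting classical exception is the inverse-square gas on a line. Bose and Fermi gases with bounded interactions provide no exception. For hard rods we obtain the inconsistency in closed form, without choosing an entropy.
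\end{abstract}
\maketitle

\emph{Introduction:} Since the work of Gibbs \cite{gibbs} and Hertz \cite{hertz}, there has been a hope that the entropy of an isolated system can be read off from its mechanics. The phase volume enclosed by an energy surface stays constant when a parameter of an ergodic system is varied slowly, just as entropy does in a reversible adiabatic process. Dunkel and Hilbert \cite{dh} used this property as a consistency test, which the Gibbs (volume) entropy passes and the Boltzmann (surface) entropy fails. Campisi \cite{campisi} showed that the entropies which pass the test at fixed particle number are exactly the functions of the phase volume. The significance of the test has been widely debated \cite{hhd,fw,bfs,swendsen}.

Tavassoli and Montakhab \cite{tm,mt} applied the test to the particle number and found that both entropies fail it. They argued this for the Gibbs entropy of systems with bounded energy, and for both entropies in the examples of independent oscillators and the ideal gas. Related work had shown that the energy carried by a particle entering an open system is not its chemical potential \cite{shibata}. Reference \cite{tm} concludes that every adiabatically invariant entropy must fail in the same way. That conclusion does not follow from two candidates, and without further assumptions it is false, even for the oscillators. A definition-independent obstruction has recently been found for a different requirement, the zeroth law of finite systems \cite{ding}. To our knowledge, none has been established for the particle number.

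In this Letter we determine which pair interactions admit a consistent entropy of any form. Following Carath\'eodory \cite{cara}, we treat the existence of entropy as a question of integrability. We find that a change of volume and the removal of a particle can both preserve one function only if the potential scales with length as the kinetic energy does along an adiabat, that is, as $r^{-2}$.

\emph{Entropy functions and consistency relations:} Consider $N$ particles in a cube of volume $V=L^d$, $d\le3$, with Hamiltonian
\begin{equation}
H_N=\sum_i\frac{p_i^2}{2m}+U,\qquad U=\sum_{i<j}\phi_{ij},\qquad \phi_{ij}=\phi(|q_i-q_j|).
\end{equation}
We assume that $\phi$ is bounded below, tends to zero at infinity, and is differentiable outside a possible hard core, in which $\phi=+\infty$. Hard-sphere, Lennard-Jones and repulsive Coulomb potentials all qualify. We set $k_B=1$, $n=dN/2$ and $x_+=\max(x,0)$. Integration over the momenta gives the phase volume
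\begin{equation}
\Omega_N(E,V)\propto\int(E-U)_+^{n}\,d^{dN}q .
\label{Omega}
\end{equation}
With $\omega_N=\partial_E\Omega_N$, the usual entropies are $S_G=\ln\Omega_N$ and $S_B=\ln\epsilon\omega_N$, where $\epsilon$ is a constant energy. The mechanical pressure is $P=-\langle\partial_VH_N\rangle=\partial_V\Omega_N/\omega_N$. As in Ref.~\cite{tm}, the mechanical chemical potential is the mean energy of a removed particle,
\begin{equation}
\mu_m=\langle H_N-H_{N-1}\rangle=\frac{E+\langle U\rangle}{N}=\frac{2E}{N}-\frac d2\,\frac{\Omega_N}{\omega_N}.
\label{mum}
\end{equation}
Here we used permutation symmetry and $\langle E-U\rangle=n\Omega_N/\omega_N$.

The consistency relation \cite{dh} for a variable $A$ is $T\partial_AS=-\langle\partial_AH\rangle$ with $1/T=\partial_ES$, or equivalently $(\partial E/\partial A)_S=\langle\partial_AH\rangle$. For volume and particle number it reads
\begin{align}
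\partial_VS&=P\,\partial_ES,\label{cV}\\
\partial_NS&=-\mu_m\,\partial_ES.\label{cN}
\end{align}
At finite $N$ we keep the particle number discrete. Equation (\ref{cN}) is then replaced by $(\Delta E/\Delta N)_S=\mu_m$, which is the statement of invariance itself:
\begin{equation}
S_{N-1}(\bar E,V)=S_N(E,V),\qquad \bar E=E-\mu_m .
\label{cNd}
\end{equation}

It is easy to see why $S_B$ and $S_G$ fail. At large $V$ each of them drops by $\ln V+O(1)$ when a particle is removed. This defect can be repaired, however. For the ideal gas, any function of $V(E/N)^{d/2}$ satisfies Eqs.~(\ref{cV})--(\ref{cNd}). For the oscillators of Ref.~\cite{tm}, with level spacing $\varepsilon$, one has $\mu_m=E/N$ and $\langle\partial_\varepsilon H\rangle=E/\varepsilon$. Any function of $E/(N\varepsilon)$ is therefore consistent with respect to both $N$ and $\varepsilon$.

We accordingly assume very little about $S$. We call it \emph{admissible} if it is continuously differentiable and is not constant on any open set. It need not be extensive, additive, concave or monotonic. It only has to be defined and consistent in a \emph{dilute region}, meaning an open set that contains all sufficiently large $V$ for each compact interval of positive energies. In the thermodynamic limit, read small densities and compact intervals of temperature instead. We prove three statements.

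(i) \emph{Fix any $N\ge5$. Admissible functions $S_N$ and $S_{N-1}$ obeying Eqs.~(\ref{cV}) and (\ref{cNd}) exist if and only if $\phi=g/r^2$ with $g\ge0$.}

(ii) \emph{When they exist, their temperatures cannot both approach the kinetic temperature, $2/d$ times the kinetic energy per particle, as $V\to\infty$.}

(iii) \emph{Let $\phi$ also be stable ($U\ge-\mathrm{const}\cdot N$) and tempered ($|\phi|=O(r^{-d-\delta})$ at infinity for some $\delta>0$). In the thermodynamic limit, a classical gas has an admissible solution of Eqs.~(\ref{cV}) and (\ref{cN}) if and only if $\phi=0$, or $d=1$ and $\phi=g/r^2$ with $g>0$. A spinless Bose or Fermi gas with bounded $\phi$ has one if and only if $\phi=0$.}

\emph{Inconsistency at finite particle number:} Assume that $\phi\not\equiv0$ and that consistent admissible functions $S_N$, $S_{N-1}$ exist. We first eliminate them from the problem.

By Eq.~(\ref{cV}), $S_j$ is constant along the adiabats $\Omega_j=\mathrm{const}$ \cite{campisi}. The function $\Omega_j$ increases in both arguments and is asymptotically proportional to $V^jE^{dj/2}$ at large $V$. The part of a dilute adiabat above a fixed energy interval is thus a connected arc, on which $VE^{d/2}$ is asymptotically constant. Take such an arc for $N$ particles and remove one particle at each of its points. By Eq.~(\ref{cNd}), $S_{N-1}$ is constant on the resulting curve $(\bar E,V)$. If $\Omega_{N-1}$ varied along this curve, the curve would cross a whole band of adiabats, and $S_{N-1}$ would be constant on that band. Hence $\Omega_{N-1}(\bar E,V)$ \emph{is constant along every sufficiently dilute arc}.

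We evaluate this condition for $L\to\infty$ at fixed $N$. Let $\Ex$ denote the average over independent, uniformly distributed positions. In a fixed unit of energy, put $\psi=\min(\phi,1)$ and
\begin{equation}
b=\Ex\psi_{12},\quad \xi_{ij}=\phi_{ij}-b,\quad \eta_{ij}=\psi_{ij}-b,\quad a=\Ex\eta_{12}^2,\quad c=\Ex\eta_{12}\eta_{13}.
\end{equation}
The numbers $a,b,c$ tend to zero. With $h(q_1)=\Ex[\eta_{12}|q_1]$ we have $c=\Ex h^2$ and $\Ex[\eta_{12}-h(q_1)-h(q_2)]^2=a-2c$, so $0\le c\le a/2$ \cite{hoeffding}. The separation $r=q_1-q_2$ has density $V^{-1}\prod_{l=1}^d(1-|r_l|/L)_+$, and Fatou's lemma gives
\begin{equation}
\liminf_{L\to\infty} Va\ \ge\int\psi^2\,d^dr>0 .
\label{fatou}
\end{equation}

Define $X_j=\sum_{i<l\le j}\xi_{il}$, $\bar n=d(N-1)/2$, $w_n(t)=(1-t/n)_+^n$ and $\tau=[E-\binom N2b]/n$. Equations (\ref{Omega}) and (\ref{mum}) then give, exactly,
\begin{align}
\Omega_N(E,V)&=C_NV^N\tau^n\,\Ex w_n(X_N/\tau),\nonumber\\
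\Omega_{N-1}(\bar E,V)&=C_{N-1}V^{N-1}\bar\tau^{\bar n}\,\Ex w_{\bar n}(X_{N-1}/\bar\tau),\nonumber\\
\bar\tau&=\tau\Big(1-\frac{\chi}{N\bar n}\Big),\qquad
\chi=\frac{\langle X_N\rangle}{\tau}=\frac{\Ex[(X_N/\tau)\,w_n'(X_N/\tau)]}{\Ex w_n'(X_N/\tau)},
\end{align}
with constants $C_j$. The quantity that must be constant along each arc is therefore
\begin{align}
\Delta&\equiv\frac{\ln[\Omega_{N-1}(\bar E,V)/C_{N-1}]}{N-1}-\frac{\ln[\Omega_N(E,V)/C_N]}{N}\nonumber\\
&=\frac d2\ln\Big(1-\frac{\chi}{N\bar n}\Big)+\frac{\ln\Ex w_{\bar n}(X_{N-1}/\bar\tau)}{N-1}-\frac{\ln\Ex w_n(X_N/\tau)}{N}.
\label{Delta}
\end{align}

All the averages here can be expanded with one formula. Let $F$ be continuous, twice continuously differentiable near $0$, and zero for large positive arguments. Then, uniformly for $\tau$ in compact subsets of $(0,\infty)$,
\begin{equation}
\Ex F(X_j/\tau)=F(0)+\binom j2\Ex[F(\xi_{12}/\tau)-F(0)]+j(j-1)(j-2)\frac{F''(0)\,c}{2\tau^2}+o(a).
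\label{expand}
\end{equation}
To prove this, label pairs of particles by $e,f$ and consider the bounded function
\[
\mathcal R=F(X_j/\tau)-F(0)-\sum_e[F(\xi_e/\tau)-F(0)]-\frac{F''(0)}{2\tau^2}\sum_{e\ne f}\eta_e\eta_f .
\]
Disjoint pairs are independent, so Eq.~(\ref{expand}) states that $\Ex\mathcal R=o(a)$. Given $\delta>0$, Taylor's theorem provides a radius $r_1$ with the following property. If $L$ is large and all separations exceed $r_1$, then $\xi_e=\eta_e$ and $|\mathcal R|\le\delta\sum_e\eta_e^2$. These configurations contribute at most $\delta\binom j2a$. A given pair is closer than $r_1$ with probability $O(1/V)$. Conditionally on that event, all other $\xi_f$ and $\eta_f$ tend to zero in probability. So does $\mathcal R$, by the uniform continuity of $F$ on half-lines $[t_0,\infty)$. Such configurations contribute $o(1/V)$, which is $o(a)$ by Eq.~(\ref{fatou}). This proves Eq.~(\ref{expand}). Its second term is $O(a)$, because $\Ex\eta_{12}=0$ and $|F(\xi/\tau)-F(0)-F'(0)\eta/\tau|\le\mathrm{const}\cdot\eta^2$.

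Write $t=\xi_{12}/\tau$. Since $w_n''(0)=1-1/n$ and $(tw_n')''(0)=2(1-1/n)$, we find
\[
\chi=-\binom N2\Ex[tw_n'(t)]-N(N-1)(N-2)\Big(1-\frac1n\Big)\frac{c}{\tau^2}+o(a).
\]
In particular $\bar\tau-\tau=O(a)$. Replacing $\bar\tau$ by $\tau$ in $\Ex w_{\bar n}(\xi_{12}/\bar\tau)$ costs only $O(a)\,\Ex\min(|\xi_{12}|,1)=o(a)$. Collecting the three terms of Eq.~(\ref{Delta}) gives
\begin{align}
\Delta&=\tfrac12\Ex K(\xi_{12}/\tau)-\gamma c/\tau^2+o(a),\qquad \gamma=\frac{(N-2)(N-3)}{2n(N-1)},\label{main}\\
K(t)&=1-(N-1)w_n(t)+(N-2)w_{\bar n}(t)+tw_n'(t).
\end{align}
The kernel $K$ is continuously differentiable, equals $1$ for $t\ge n$, and satisfies
\[
K(0)=K'(0)=0,\qquad \kappa\equiv K''(0)=1-\frac{2N-3}{n(N-1)}>0 .
\]
We now distinguish two kinds of tail.

Suppose first that $\int\psi^2d^dr=\infty$, as for the Coulomb potential. Then $Va\to\infty$, so separations below any fixed $r_1$ contribute $o(a)$ to Eq.~(\ref{main}). Taylor's theorem gives
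\[
\Delta=Q_L/\tau^2+o(a),\qquad Q_L=\kappa a/4-\gamma c .
\]
We claim that $Q_L$ is at least a positive constant times $a$. For $d\ge2$ this follows from $c\le a/2$ and
\[
\kappa-2\gamma=1-\frac{N^2-3N+3}{n(N-1)}>0 .
\]
For $d=1$ we have $\kappa=\gamma$ and need a sharper bound on $c$. Rescale the box to $[0,1]$ and regard $\eta$ as a function of the separation. Then $h'(x)=\eta(x)-\eta(1-x)$, and hence
\[
\int_0^1x(1-x)h'^2dx\le\int_0^1[(1-x)\eta(x)^2+x\,\eta(1-x)^2]\,dx=a .
\]
The function $h$ has zero mean and is even about $x=1/2$. Its Legendre expansion therefore starts at degree two, and the left side is at least $6\int h^2=6c$. Thus $Q_L\ge\kappa a/12$, which proves the claim. It follows that $VQ_L\to\infty$.

Now follow an arc from energy $4$ and side $L$ to energy $1$ and side $L_1$. Then $L_1/L\to2$, and constancy of $\Delta$ requires $Q_{L_1}/Q_L\to1/16$. Each such step multiplies $VQ_L$ by a factor tending to $2^d/16\le1/2$. Repeating the step from a large $L$ produces a sequence on which $VQ_L\to0$. This is a contradiction.

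We must therefore have $\int\psi^2d^dr<\infty$. In this case $a=O(1/V)$. Splitting the integral at a large fixed radius and applying the Cauchy--Schwarz inequality gives
\[
\Ex[\,|\psi_{12}|\,|\,q_1]\le V^{-1}\int_{[-L,L]^d}|\psi|\,d^dr=o(V^{-1/2}).
\]
Thus $b^2$ and $c$ are $o(1/V)$. On half-lines $[t_0,\infty)$ we have $|K'(t)|\le\mathrm{const}\cdot\min(|t|,1)$, so replacing $\xi_{12}$ by $\phi_{12}$ in Eq.~(\ref{main}) also costs $o(1/V)$. By dominated convergence, $2V\Delta$ tends locally uniformly to the continuous function $J(\tau)=\int K(\phi/\tau)\,d^dr$. Since $V\tau^{d/2}$ is asymptotically constant on an arc, there is a constant $C$ such that
\begin{equation}
\int K(\phi/\tau)\,d^dr=C\,\tau^{-d/2}\qquad\text{for all }\tau>0 .
\label{condition}
\end{equation}

\emph{Determination of the potential:} Equation (\ref{condition}) involves the potential alone. Inverting it is a finite-$N$ analogue of inverting the second virial coefficient \cite{kz}, with $K$ in place of the Mayer function.

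We first exclude attraction. Multiply Eq.~(\ref{condition}) by $\tau^n$ and let $\tau\to0$. The right side vanishes. So does the contribution of the region $\phi\ge0$, because $|K(t)|\le\mathrm{const}\cdot\min(t^2,1)$ for $t\ge0$ and $n>2$. For $t<0$ we have $|K|\le\mathrm{const}\cdot(t^2+|t|^n)$, and $K/|t|^n\to(n-N+1)/n^n$ as $t\to-\infty$. Dominated convergence gives
\[
(n-N+1)\int(-\phi)_+^n\,d^dr=0 .
\]
The prefactor is $1-N/2$ for $d=1$ and is positive for $d\ge2$. Hence $\phi\ge0$.

Next we show that $K$ increases on $(0,n)$. With $y=1-t/n$,
\[
K'(t)=(N-2)\big[y^{n-1}-(1-t/\bar n)_+^{\bar n-1}\big]+(n-1)(1-y)y^{n-2}.
\]
Two uses of Bernoulli's inequality give $(1-t/\bar n)_+\le y^{n/\bar n}$ and then
\[
(1-t/\bar n)_+^{\bar n-1}\le y^{n-1}y^{-1/(N-1)}\le y^{n-1}+\frac{(1-y)y^{n-2}}{N-1}.
\]
Therefore $K'(t)\ge\kappa\,t\,y^{n-2}>0$.

Let $\cV(v)$ be the volume of the set of $r\in\mathbb R^d$ on which $\phi>v$. Equation (\ref{condition}) becomes
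\begin{equation}
\int_0^nK'(t)\,\cV(\tau t)\,dt=C\tau^{-d/2}.
\label{conv}
\end{equation}
Since $\cV$ is nonincreasing and $\int_0^nK'dt=1$, we have $\cV(n\tau)\le C\tau^{-d/2}$. Thus $v^{d/2}\cV(v)$ is bounded. In the variable $\ln v$, Eq.~(\ref{conv}) says that its convolution with an integrable kernel is constant. The Fourier transform of that kernel is the restriction to $\alpha=d/2-i\nu$, $\nu\in\mathbb R$, of
\begin{align}
\widehat K(\alpha)&=\int_0^nK'(t)\,t^{-\alpha}dt=\Gamma(1-\alpha)\big[(N-1-\alpha)A_n(\alpha)-(N-2)A_{\bar n}(\alpha)\big],\nonumber\\
A_n(\alpha)&=\frac{n^{-\alpha}\,\Gamma(n+1)}{\Gamma(n+1-\alpha)}.
\end{align}
This formula follows from the beta integral for $\mathrm{Re}\,\alpha<1$ and by analytic continuation for $\mathrm{Re}\,\alpha<2$. By Wiener's theorem \cite{wiener}, a bounded function vanishes almost everywhere if its convolution with an integrable kernel is zero and the Fourier transform of the kernel has no real zero. To conclude that $v^{d/2}\cV(v)$ is constant, we therefore only need $\widehat K(d/2-i\nu)\neq0$.

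At $\nu=0$ the transform is positive. By complex conjugation it remains to show, for $\nu>0$, that
\[
R(\nu)\equiv\frac{(N-1-\alpha)A_n(\alpha)}{(N-2)A_{\bar n}(\alpha)}\ne1 .
\]
Put $\ell=\ln[N/(N-1)]$, so that $1/N<\ell<[N(N-1)]^{-1/2}$. For $d=2$,
\[
R=\frac{1+i\nu/(N-2)}{1+i\nu/(N-1)}\,e^{i\nu\ell},
\]
and $|R|>1$. For odd $d$, the product formula for the gamma function gives
\[
R=R(0)\,Y\,e^{i\nu\ell-\Sigma},\qquad \Sigma=\sum_{j\ge0}(-1)^jf\Big(\bar n+\frac{j+1}2\Big),\qquad f(x)=\ln\Big(1+\frac{i\nu}{x}\Big).
\]
Here $R(0)>0$, and
\[
Y=1+\frac{i\nu}{N-3/2}\quad(d=1),\qquad Y=\frac{1+i\nu/(N-5/2)}{1+i\nu/(\bar n-1/2)}\quad(d=3).
\]
The real and imaginary parts of $f$ are decreasing, convex and vanish at infinity. Each part of the alternating series $\Sigma$ therefore lies between the corresponding parts of $\frac12f(\bar n+\frac12)$ and $\frac12f(\bar n)$.

The phase of $R$ is $\arg Y+\nu\ell-\mathrm{Im}\,\Sigma$, with $0<\arg Y<\pi/2$. It is positive, since
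\begin{align*}
\mathrm{Im}\,\Sigma&\le\tfrac12\arctan\frac{2\nu}{N-1}\le\arctan\frac{\nu}{N-1}<\arg Y &&(d=1),\\
\mathrm{Im}\,\Sigma&\le\frac{\nu}{3(N-1)}<\nu\ell &&(d=3).
\end{align*}
If $R=1$, the phase is at least $2\pi$. This requires $\nu\ell>3\pi/2$ and hence $\nu>4(N-1)$. We now exclude this range.

For $d=1$, positivity of $\widehat K(1/2)$ gives $R(0)>1$. With $x=\nu^2/(N-1)^2>16$ we obtain $|R|^4>(1+x)^2/(1+4x)>1$.

For $d=3$, in this range $\arg Y<\bar n/\nu<3/8<\pi/8<\mathrm{Im}\,\Sigma$. So $R=1$ in fact requires $\nu\ell>2\pi$. Log-convexity of $\Gamma$ gives $\sqrt n\le\Gamma(n+1)/\Gamma(n+\frac12)\le\sqrt{n+1/2}$, from which $A_n(3/2)<1$ and $A_{\bar n}(3/2)\ge1-1/(2\bar n)$. We also have $|Y|<(\bar n-\frac12)/(N-\frac52)$ and $e^{-2\mathrm{Re}\,\Sigma}<(\bar n+\frac12)/\nu$. Combining these bounds with $\bar n\le2(N-2)$ and $(\bar n+\frac12)\ell<3/2$, both valid for $N\ge5$, we get
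\[
|R|^2<\Big(\frac{\bar n}{N-2}\Big)^2\,\frac{(\bar n+\frac12)\,\ell}{2\pi}<\frac3\pi<1 .
\]

Thus $R\neq1$ in every case. Since $\cV$ is monotonic and $\phi\not\equiv0$,
\begin{equation}
\cV(v)=C'v^{-d/2}\quad\text{for all }v>0,\qquad C'>0 .
\label{levels}
\end{equation}
This determines $\phi$. There is no hard core, because $\cV(v)\to0$ as $v\to\infty$. There is no point with $\phi>0$ and $\phi'=0$, because $\cV$ would have infinite slope at that level. In particular $\phi$ has no positive local maximum. The set of radii with $\phi>0$ is therefore a single interval $(0,r_2)$, on which $\phi$ strictly decreases. Then $\cV(\phi(r))$ is the volume of a ball of radius $r$, so $\phi=g/r^2$ on this interval. Continuity forces $r_2=\infty$. This proves the necessity in (i).

For the converse, let $\phi=g/r^2$ with $g\ge0$. Rescaling the positions shows that $\Omega_N\propto x^nZ_n(x)$ depends only on $x=EL^2$. Here $Z_j(x)=\Ex(1-U/E)_+^j$ tends to $1$ as $x\to\infty$. Every differentiable function of $x$ satisfies Eq.~(\ref{cV}). By Eq.~(\ref{mum}), removal of a particle maps $x$ to $\Phi_N(x)=(1-2/N)x+(d/2)\Omega_N/\partial_x\Omega_N$, and
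\begin{equation}
\Phi_N'=1-\frac2N+\frac d2\Big[1-\Big(1-\frac1n\Big)\frac{Z_nZ_{n-2}}{Z_{n-1}^2}\Big]\ \longrightarrow\ 1-\frac1N\qquad(x\to\infty).
\end{equation}
The recursion $S_4=x$, $S_N=S_{N-1}\circ\Phi_N$ therefore defines, for every $N\ge5$, a consistent and strictly increasing entropy at large $x$. This completes the proof of (i).

Finally, differentiating Eq.~(\ref{cNd}) with respect to $E$ gives $T_{N-1}(\bar E,V)=\Phi_N'\,T_N(E,V)$ for any consistent entropy. In the dilute limit, removing a particle thus multiplies $T$ by $1-1/N$. The kinetic energy per particle is unchanged in that limit, since $\bar E/(N-1)\to E/N$. This proves (ii).

\emph{Inconsistency in the thermodynamic limit:} We now take $N\to\infty$ first and use Eq.~(\ref{cN}). Let $s$, $u$ and $\rho$ be the ordinary entropy per particle, the interaction energy per particle and the density. Let $\beta$ and $\mu$ be the ordinary inverse temperature and chemical potential. For classical and quantum particles alike, $\mu_m=E/N+u$. With $\mu=E/N+P/\rho-s/\beta$ we obtain
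\begin{equation}
dE+P\,dV-\mu_m\,dN=\beta^{-1}(N\,ds+\zeta\,dN),\qquad \zeta=\beta(P/\rho-u).
\label{form}
\end{equation}
Equations (\ref{cV}) and (\ref{cN}) say that $dS$ is proportional to this form. In the coordinates $(s,V,N)$ they become
\begin{equation}
\partial_VS=0,\qquad N\partial_NS=\zeta\,\partial_sS .
\label{pde}
\end{equation}

Replace $\phi$ by $\lambda\phi$, and let $z=e^{\beta\mu}$ be the fugacity and $\Lambda\propto\beta^{1/2}$ the thermal wavelength. For the classical and quantum gases in (iii), the expansion
\[
\beta P=\Lambda^{-d}[z+b_2(\beta,\lambda)z^2+\cdots]
\]
converges at small $z$, and the pressure is analytic there in $\beta$ and $z$ \cite{ruelle,ginibre,pu}. In this one-phase region the microcanonical and grand canonical averages agree, and $\rho u=-\partial_\lambda P$ at $\lambda=1$. The function $\beta P$ is convex in $\beta$ and in $\lambda$ at fixed $z$, so its small-$z$ asymptotics may be differentiated in either variable. This gives
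\begin{equation}
s=1+\frac d2-\ln z+o(1),\qquad \zeta=1+D(\beta)z+o(z),\qquad D=(\partial_\lambda b_2-b_2)_{\lambda=1}.
\end{equation}
Two states with the same $s$ at inverse temperatures $\beta_1$ and $\beta_2$ have $z_1/z_2\to1$ as $s\to\infty$. If $D(\beta_1)\ne D(\beta_2)$, their values of $\zeta$ differ for all large $s$. But $S$ does not depend on $V$, so Eq.~(\ref{pde}) then forces $\partial_sS=\partial_NS=0$, and $S$ is not admissible. Hence \emph{$D$ must be independent of $\beta$}.

For a classical gas $b_2=\frac12\Lambda^{-d}\int(e^{-\beta\lambda\phi}-1)\,d^dr$, and the condition is
\begin{equation}
\int\big[1-(1+\beta\phi)e^{-\beta\phi}\big]\,d^dr=C\beta^{d/2}.
\end{equation}
The integrand is nonnegative and equals $1$ in a hard core, so the limit $\beta\to0$ excludes a core. Differentiation gives $\int\phi^2e^{-\beta\phi}d^dr=\frac d2C\beta^{d/2-2}$. The limit $\beta\to\infty$ now excludes negative values of $\phi$. If $\phi\not\equiv0$, uniqueness of the Laplace transform yields Eq.~(\ref{levels}) and hence $\phi=g/r^2$. This potential is tempered only for $d=1$.

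For a quantum gas \cite{bu},
\[
b_2=\pm2^{-d/2-1}+2^{d/2}G(\lambda),\qquad G(\lambda)=\Tr\big(e^{-\beta h_\lambda}-e^{-\beta h_0}\big).
\]
Here $h_\lambda=p^2/m+\lambda\phi$ acts on even (Bose) or odd (Fermi) functions of the relative coordinate. Up to an additive constant, $D$ equals $2^{d/2}\int_0^1\lambda G''(\lambda)\,d\lambda$. For bounded $\phi\not\equiv0$, Duhamel's formula gives
\[
G''=\beta^2\int_0^1\big\|e^{-t\beta h_\lambda/2}\,\phi\,e^{-(1-t)\beta h_\lambda/2}\big\|_{\rm HS}^2\,dt>0 ,
\]
where the norm is the Hilbert--Schmidt norm. Applying $x^ty^{1-t}\le tx+(1-t)y$ in the spectral representation, and then the Feynman--Kac bound on the heat kernel, we find for $0\le\lambda\le1$
\[
G''\le\beta^2\Tr(\phi\,e^{-\beta h_\lambda}\phi)\le\mathrm{const}\cdot\beta^{2-d/2}e^{\beta\sup|\phi|}\int\phi^2d^dr .
\]
So $\int_0^1\lambda G''d\lambda$ is positive for every $\beta$ and tends to zero as $\beta\to0$. It cannot be constant.

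It remains to treat the ideal gases and the classical inverse-square gas on a line. In these cases scaling makes both $s$ and $\zeta$ functions of $\rho\beta^{d/2}$ alone. Then $\zeta=\zeta(s)$, and $S=N\exp\int ds/\zeta(s)$ solves Eq.~(\ref{pde}). This completes the proof of (iii).

\emph{A system of hard rods:} The obstruction can be displayed exactly for rods of length $r_0$ whose centers lie in $[0,L]$ \cite{tonks}. Here
\[
\Omega_N\propto E^{N/2}[L-(N-1)r_0]^N,\qquad \mu_m=E/N .
\]
A change of length preserves $E[L-(N-1)r_0]^2$, while a removal preserves $E/N$. For a single removal $\Delta=\ln\{1+r_0/[L-(N-1)r_0]\}\simeq r_0/L$. This agrees with the general result $2V\Delta\to J$, since $J=2r_0$.

Now pass from $(L_1,N_1)$ to $(L_2,N_2)$, with $L_2>L_1$ and $N_2<N_1$, by two routes. Removing the particles before expanding gives a final energy $E_a$. Expanding first gives $E_b$. With $l_i=(N_i-1)r_0$, their mismatch is
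\begin{equation}
I\equiv\ln\frac{E_a}{E_b}=2\ln\Big[1+\frac{(L_2-L_1)(l_1-l_2)}{(L_1-l_1)(L_2-l_2)}\Big]>0 .
\end{equation}
A consistent entropy would have to take the same value at both energies. Unlike the measure of inconsistency in Ref.~\cite{tm}, $I$ refers to no definition of entropy, and it vanishes for the ideal gas. It also survives the thermodynamic limit. If a half-filled box is doubled and half of the rods are removed, then $E_a/E_b\to81/49$.

\emph{Conclusions:} The failure of the consistency relation for the particle number has two parts. By Eq.~(\ref{form}), $\mu_m-\mu=(s-\zeta)/\beta$. For ideal gases this discrepancy can be removed by redefining the entropy, although the redefinition spoils the temperature. For interacting gases $\zeta$ generally varies along an adiabat, and then no redefinition helps. At finite $N$, the inverse-square potential is the only interaction in our class that escapes the second obstruction, and it does not escape the first. The general claim of Ref.~\cite{tm} thus holds for classical fluids once the temperature is required to be the kinetic one. Without that requirement, its exceptions are exactly the potentials $g/r^2$.

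The finite-$N$ classification is classical, and our quantum result concerns the thermodynamic limit with bounded interactions. Both rest on identifying $\partial H/\partial N$ with $H_N-H_{N-1}$. They do not affect the ordinary chemical potential, or the adiabatic invariance of the phase volume at fixed $N$. They also do not decide between $S_B$ and $S_G$, since for an interacting fluid other than the inverse-square gas every entropy fails the test.

\end{document}
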